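\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\higig}{\mathrm{Hig}_\iota(G)}

\begin{document}

\title{Folding maps and Higman's rope trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rope trick is the final step in the embedding theorems of Higman and Leary. Fournier-Facio and Zaremsky showed that, outside two degenerate cases, the groups it produces have infinite-dimensional third rational homology, and so are not of type $\FP_3(\Q)$. We give a short proof of this theorem, valid over every field, by folding a $2$-dimensional classifying space of the edge group into itself. We also streamline the proof of their other theorem, which passes from embeddings into groups of type $\FP_n$ to embeddings into groups of type $\F_n$.
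\end{abstract}

\section{Introduction}

\begin{theorem}[Higman \cite{higman}]\label{thm:higman}
There is a finitely presented group that contains a copy of every finitely generated group with a recursive presentation.
\end{theorem}

This is the universal form of Higman's embedding theorem. Its homological counterpart needs no assumption on the presentation.

\begin{theorem}[Leary \cite{leary}]
Each countable group is a subgroup of some group of type $\FP_2$.
\end{theorem}

Here \emph{type $\FP_n(A)$}, for a commutative ring $A$, means that the trivial module $A$ has a projective resolution over the group ring that is finitely generated in degrees at most $n$, and $\FP_n$ stands for $\FP_n(\Z)$. \emph{Type $\F_n$} means that some classifying space has finitely many cells in each dimension at most $n$.

\medskip

Whether these theorems extend to higher degrees was open until recently. Bartholdi and Mikhailov \cite{BM} extended both to every finite degree, a preprint of OpenAI \cite{OAI} constructs a group of type $\F_\infty$ containing all finitely presented groups, and an appendix to \cite{BM} treats type $\FP_\infty$. We use none of these results. Shortly before they appeared, Fournier-Facio and Zaremsky \cite{FFZ} proved two theorems about the problem, both of which we reprove. The first is a reduction.

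\begin{thmA}[{\cite[Theorem A]{FFZ}}]\label{thm:reduction}
Fix $n \in \N \cup \{\infty\}$, and assume that each finitely generated recursively presented group has a recursively presented overgroup of type $\FP_n$. Then each finitely presented group has an overgroup of type $\F_n$.
\end{thmA}

The second, which is our main subject, explains why the constructions of Higman and Leary stop in degree two. Both end with the following HNN extension.

\begin{definition}[The group $\higig$]\label{def:hig}
Take a finitely generated free group $F$ and a quotient $G = F/R$. Amalgamate two copies of $F$ along $R$ to form $L = F_1 *_R F_2$, and let $\pi \colon L \to G$ be the quotient map on $F_1$ and trivial on $F_2$. Given an embedding $\iota$ of $L$ into a group $P$, set
\[
\higig = \big\langle P \times G,\ t \ \big|\ t\,(\iota(\ell),1)\,t^{-1} = (\iota(\ell),\pi(\ell)) \text{ for all } \ell \in L \big\rangle .
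\]
\end{definition}

The \emph{rope trick} is the fact that, whatever $G$ is, this group is finitely presented when $P$ is \cite[Lemma IV.7.6]{LS}. Likewise it is of type $\FP_2$ when $P$ is \cite[Lemma 2.2]{leary}. In degree three the trick fails.

\begin{thmA}[{\cite[Theorem B]{FFZ}} for $k = \Q$]\label{thm:rope}
In Definition~\ref{def:hig}, let $G$ be infinite and $R$ non-trivial. Then, for every field $k$, the vector space $H_3(\higig;k)$ has infinite dimension. Consequently $\higig$ is not of type $\FP_3(k)$.
\end{thmA}

The proof in \cite{FFZ}, where $P$ is assumed finitely generated, starts from the Mayer--Vietoris sequence of the HNN extension. It reduces to the kernel of $H_2(\pi)$ by the K\"unneth formula, computes $H_2(L)$ by a second Mayer--Vietoris sequence, and identifies that kernel with $[F,R]/[R,R]$ by describing both $H_2(\pi)$ and a connecting homomorphism through Hopf's formula. It ends by translating a circuit around the Cayley graph of $G$.

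We keep the first step and the idea of the last, and replace everything in between by one explicit map. The two embeddings that define $\higig$ agree on $\ker\pi$, so they agree on every homology class that comes from $\ker\pi$. To find such classes, we note that $G$ acts on the usual classifying space of $L$. Folding this space in half gives, for each $g \in G$, an endomorphism of $L$ that lands in $\ker\pi$ and acts on $H_2(L)$ as $g-1$. No homology group of $P$, $G$ or $P\times G$ has to be examined, and no hypothesis on $P$ is needed.

For Theorem~\ref{thm:reduction} the gain is modest: we use the same group as \cite{FFZ}, and only shorten the verification. Sections~\ref{sec:reduction} and~\ref{sec:rope} are independent of each other.

\section{From type \texorpdfstring{$\FP_n$}{FPn} to type \texorpdfstring{$\F_n$}{Fn}}\label{sec:reduction}

The next lemma is classical and goes back to Wall \cite{wall}; see also \cite[Lemma 2.1]{FFZ}. We recall the standard argument.

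\begin{lemma}\label{lem:wall}
For a finitely presented group $\Gamma$, type $\FP_n$ implies type $\F_n$.
\end{lemma}

\begin{proof}
Let $2 \leq m < n$, and let $K$ be a finite $m$-complex with fundamental group $\Gamma$ whose universal cover $\widetilde K$ is $(m-1)$-connected. For $m=2$ a presentation complex will do. Then $C_m(\widetilde K) \to \cdots \to C_0(\widetilde K) \to \Z \to 0$ is an exact sequence whose terms $C_i(\widetilde K)$ are finitely generated free $\Z\Gamma$-modules. Over a group of type $\FP_{m+1}$, the leftmost map in any such sequence has finitely generated kernel \cite[Proposition VIII.4.3]{brown}. By the Hurewicz theorem this kernel is $\pi_m(K)$, so finitely many $(m+1)$-cells kill $\pi_m(K)$. Repeat for all $m<n$. If $n$ is finite, kill the remaining higher homotopy groups with cells of dimension greater than $n$.
\end{proof}

The group $E$ below is the one from \cite{FFZ}, where the idea is traced to \cite{BDM}. We write it symmetrically, which makes it unnecessary to invoke a recognition criterion for ascending HNN extensions. This is the group-theoretic form of Mather's trick \cite{mather}, that the composites $ab$ and $ba$ have homotopy equivalent mapping tori.

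\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume $n \geq 3$. Let $U$ be the group from Theorem~\ref{thm:higman}; it is enough to embed $U$. The hypothesis gives an embedding $a \colon U \to H$ with $H$ recursively presented and of type $\FP_n$. In particular $H$ is finitely generated, so there is an embedding $b \colon H \to U$. Put
\[
E = \langle U, H, t \mid u = a(u),\ tht^{-1} = b(h) \text{ for all } u \in U,\ h \in H \rangle .
\]
We can eliminate $H$ using $h = t^{-1}b(h)t$, or eliminate $U$ using $u = a(u)$. Hence
\[
\langle U, t \mid tut^{-1} = ba(u) \rangle \ \cong\ E \ \cong\ \langle H, t \mid tht^{-1} = ab(h) \rangle .
\]
The left side shows that $E$ contains $U$ and is finitely presented. The right side shows that $E$ is of type $\FP_n$, since an HNN extension has this property whenever its vertex and edge groups do \cite[Proposition 2.13]{bieri}. Now apply Lemma~\ref{lem:wall}.
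\end{proof}

\section{Third homology of Higman containers}\label{sec:rope}

Let $G = F/R$, $L$, $\pi$ and $\iota$ be as in Theorem~\ref{thm:rope}. Chains and homology have coefficients in $k$.

Let $X$ be a wedge of circles with fundamental group $F$, and let $Y \to X$ be the cover with fundamental group $R$. We orient the edges of $Y$ by lifting orientations from $X$, so the deck group $G$ permutes the oriented edges freely. With $I = [0,1]$, define
\[
Z = (Y \times I)/\!\sim, \qquad \text{where } (y,0) \sim (gy,0) \text{ and } (y,1) \sim (gy,1) \text{ for all } g \in G,\ y \in Y,
\]
and write $[y,s]$ for the class of $(y,s)$. The ends $s=0$ and $s=1$ of $Z$ are copies $X_1$ and $X_2$ of $X$, and $Z$ is the double mapping cylinder of the covering maps $p_i \colon Y \to X_i$. We base $Z$ at the vertex of $X_2$, and join $X_1$ to it by an arc $\gamma = \{y_0\} \times I$, where $y_0$ is a vertex of $Y$.

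By van Kampen's theorem $\pi_1(Z) = L$, with $X_i$ carrying $F_i$. A double mapping cylinder of $\pi_1$-injective maps between aspherical complexes is aspherical \cite[Theorem 1B.11]{hatcher}, so $Z$ is a classifying space for $L$. It has one $2$-cell $e \times I$ for each edge $e$ of $Y$, and no higher cells. Therefore
\[
H_2(L) = \{\text{cellular $2$-cycles of } Z\}.
\]
Finally, $G$ acts on $Z$ by $g[y,s] = [gy,s]$, and this action permutes the $2$-cells freely.

\begin{lemma}\label{lem:cycle}
The complex $Z$ has a non-zero $2$-cycle.
\end{lemma}

\begin{proof}
As $R \neq 1$, the graph $Y$ has a non-zero $1$-cycle $c$. As $G$ is infinite, some $h \in G$ moves an edge of $c$ off $c$, so the cycle $c' = hc - c$ is non-zero. It projects to zero in $X$. Thus the non-zero $2$-chain $c' \times I$ has boundary $(\partial c') \times I + p_1(c') - p_2(c') = 0$.
\end{proof}

\begin{lemma}[Folding]\label{lem:fold}
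For each $g \in G$ there is a homomorphism $\varphi_g \colon L \to L$ with image in $\ker\pi$ such that $H_2(\varphi_g)(z) = gz - z$ for all $z \in H_2(L)$.
\end{lemma}

\begin{proof}
Define $f \colon Z \to Z$ by
\[
f[y,s] =
\begin{cases}
[y,\ 1-2s] & \text{if } s \leq 1/2,\\
[gy,\ 2s-1] & \text{if } s \geq 1/2.
\end{cases}
\]
The two formulas agree at $s = 1/2$ because $[y,0] = [gy,0]$. At $s=0$ and at $s=1$ the value is $[y,1]$, which depends only on the orbit of $y$. So $f$ is a well-defined cellular map that fixes $X_2$ pointwise and sends $X_1$ onto $X_2$. Let $\varphi_g$ be the endomorphism it induces on $\pi_1(Z) = L$.

Since both ends of $Z$ go to $X_2$, the map $\varphi_g$ fixes $F_2$ and sends $F_1$ to the conjugate of $F_2$ by the loop $f(\gamma)$. Now $F_1$ and $F_2$ generate $L$, and $\pi$ kills $F_2$, so the image of $\varphi_g$ lies in $\ker\pi$.

The map $f$ sends the cell $e \times I$ first backwards over $e \times I$ and then forwards over $ge \times I$. Hence it acts on all $2$-chains by $z \mapsto gz - z$.
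\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rope}]
The Mayer--Vietoris sequence of the HNN extension \cite[Theorem 2.12]{bieri} contains the exact segment
\[
H_3(\higig) \longrightarrow H_2(L) \xrightarrow{\ \alpha\ } H_2(P \times G), \qquad \alpha = H_2(\iota \times 1) - H_2(\iota \times \pi),
\]
so it suffices to show that $\ker\alpha$ has infinite dimension. Fix a non-zero $2$-cycle $z$ of $Z$, using Lemma~\ref{lem:cycle}. By Lemma~\ref{lem:fold}, the homomorphisms $(\iota \times 1) \circ \varphi_g$ and $(\iota \times \pi) \circ \varphi_g$ are equal. Therefore
\[
gz - z = H_2(\varphi_g)(z) \in \ker\alpha \qquad \text{for every } g \in G.
\]
Let $\sigma$ be a $2$-cell that occurs in $z$. The cells $g\sigma$ are pairwise distinct and only finitely many of them occur in $z$, so $g\sigma$ occurs in $gz - z$ for infinitely many $g$. A finite-dimensional space of chains involves only finitely many cells, so $\ker\alpha$ has infinite dimension.

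The last assertion holds because a group of type $\FP_3(k)$ has finite-dimensional $H_3(-;k)$.
\end{proof}

\begin{remark}
Fournier-Facio and Zaremsky raise the possibility of running the rope trick with a non-free group $F$ \cite[Remark 3.5]{FFZ}. The proof above gives an obstruction in that setting too. Suppose that $F$ has a classifying space $X$ of dimension $d \geq 1$, that $G = F/R$ is infinite, and that $H_d(R;k) \neq 0$. Then $Z$ is a $(d+1)$-dimensional classifying space for $L$, and $G$ permutes its top cells freely. Starting from a non-zero $d$-cycle $c$ of $Y$, the same two lemmas and the same count show that $H_{d+2}(\higig;k)$ has infinite dimension. Theorem~\ref{thm:rope} is the case $d=1$.
\end{remark}

\end{document}
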